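\documentclass[final,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{Claim}{Claim}
\newenvironment{cproof}{\par\textit{Proof.} }{\hfill$\diamondsuit$\par\medskip}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\begin{frontmatter}

\title{Touching polygons and triangle tilings: Some hardness results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \textit{touching $k$-gon graph} is a graph whose vertices can be represented by polygons with disjoint interiors and at most $k$ corners each, so that adjacency means sharing a boundary segment. For $k\geq 6$ these are exactly the planar graphs. Duncan, Gansner, Hu, Kaufmann and Kobourov asked for the complexity of recognition when $k=3,4,5$. We prove that all three problems are $\NP$-complete, whether or not the polygons are required to be convex.

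We then turn to tilings of a triangle by triangles. Answering a question of Aerts and Felsner, we show that it is $\NP$-complete to decide whether a planar graph has a straight-line drawing in which every face is a triangle, even for 3-connected graphs with faces of length at most $4$. Recognizing the adjacency graphs of such tilings had been conjectured to be possible in polynomial time. We show that it is $\NP$-complete for 3-connected planar graphs of maximum degree $4$, and this degree bound is best possible.
\end{abstract}

\begin{keyword} Contact graphs \sep Touching triangle graphs \sep Straight line triangle representations \sep Recognition \sep $\NP$-hardness \end{keyword}

\end{frontmatter}

%===========================================================
\section{Introduction}

Gansner, Hu and Kobourov \cite{GHK} initiated the study of \textit{touching triangle graphs}. The vertices of such a graph are represented by triangles with disjoint interiors, and two vertices are adjacent exactly when their triangles share a segment of positive length. Allowing simple polygons with at most $k$ corners gives the class $\mathcal T_k$ of \textit{touching $k$-gon graphs}, and requiring these polygons to be convex gives a subclass $\mathcal C_k$. All these graphs are planar. The class $\mathcal T_3=\mathcal C_3$ contains the outerplanar graphs and the subgraphs of the square and hexagonal grids \cite{GHK}.

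Duncan et al.~\cite{DGHKK} found planar graphs outside $\mathcal T_5$ and gave a linear-time algorithm representing any planar graph by convex hexagons. For $k\geq 6$, recognizing $\mathcal T_k$ or $\mathcal C_k$ is therefore planarity testing. They asked for the complexity of deciding whether a planar graph can be represented by touching triangles, quadrilaterals or pentagons. In Section~\ref{sec:rec}, we answer this question by showing that {\sc Recognition} is $\NP$-complete for both $\mathcal T_k$ and $\mathcal C_k$, for each $k\in\{3,4,5\}$.

Representations in which the triangles tile a larger triangle have been studied separately, and their graphs are called \textit{proper} touching triangle graphs. Kobourov, Mondal and Nishat \cite{KMN} proved that every 3-connected cubic planar graph is of this kind, and gave a fixed-parameter algorithm for general 3-connected planar graphs. It has been conjectured that proper touching triangle graphs can be recognized in polynomial time (see \cite{AFK}). The dual notion is that of a \textit{straight line triangle representation} (\textit{SLTR}), a planar straight-line drawing in which every face, including the outer one, is bounded by a triangle. Aerts and Felsner characterized the graphs with an SLTR by assignments of flat angles \cite{AF} and by Schnyder labelings \cite{AFS}. Neither characterization yields an efficient test, and they left open whether there is one. In Section~\ref{sec:til}, we show that both problems are $\NP$-complete for 3-connected planar graphs. Hardness already holds for maximum degree $4$ in the first problem and for faces of length at most $4$ in the second. With $3$ in place of $4$ every instance is positive, by \cite{KMN} and by F\'ary's theorem respectively. We know of no earlier hardness result for any of the problems above.

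Our method comes from contact graphs of curves. Following Hlin\v{e}n\'y \cite{Hli}, Champseix, Galby, Munaro and Ries \cite{CGMR} proved that contact graphs of paths on a grid are hard to recognize (see \cite{SXY} for further planar cases). Every contact between two paths uses an endpoint. Their \textit{end-eating graphs} leave no slack in the count of endpoints, and so capture an endpoint of any path attached to them. The few endpoints that remain then carry truth values through a planar formula. We do the same with the corners of a polygon, and two new difficulties arise. First, a family of polygons always has spare corners on its convex hull, so no gadget uses up all of its own corners. Our gadgets are instead designed so that they would have to do so if they did not take a corner of their host. Second, the gadgets must be prevented from sharing a reflex corner of the host. For tilings, the variable gadget also relies on the fact, central to \cite{AF}, that every cycle is drawn with at least three convex angles.

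%===========================================================
\section{Preliminaries}
\label{sec:prel}

All graphs are finite and simple, and standard facts on plane graphs can be found in \cite{Die}. A \textit{polygon} is the closed region bounded by a simple closed polygonal curve. It is \textit{flat} at a boundary point if its angle there is $\pi$, and it has a \textit{corner} there otherwise. Corners of different polygons are regarded as different even if they lie at the same point. To \textit{truncate} a convex corner is to cut off a small triangle there, which replaces the corner by two.

A \textit{representation} of a graph $G$ is a family $(P_v)_{v\in V(G)}$ of polygons with disjoint interiors such that $uv\in E(G)$ if and only if $P_u\cap P_v$ contains a segment of positive length. For each edge $e=uv$ we fix such a segment $\sigma_e$, maximal under inclusion. An inner point of $\sigma_e$ lies in no third polygon. Since every polygon is a closed disc, we get the following.

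\begin{observation}\label{obs:draw}
A representation of $G$ yields a plane drawing of $G$ in which the edges at each vertex $v$ appear in the cyclic order of their segments on $\partial P_v$. If three polygons have a common point, then $G$ remains planar after adding a new vertex adjacent to the three corresponding vertices.
\end{observation}

A \textit{tiling} is a dissection of a triangle into finitely many triangles. The \textit{graph of the tiling} is the plane graph formed by the boundaries of the tiles, with the corners of the tiles as its vertices.

Both our reductions start, as in \cite{CGMR}, from the following $\NP$-complete version of {\sc Planar 3-Sat} \cite{DJPSY}. The formula $\Phi$ has clauses of size $2$ or $3$, and its variable--clause incidence graph $H$ is planar. Each variable lies in exactly three clauses, with one of its literals occurring once and the other twice. We may assume that $H$ is connected. Indeed, two components can be joined by two copies of a clause $x\vee y\vee z$, where $x$ and $y$ belong to these components and $z$ is new. Replacing every variable by a cycle of implications, with one new variable per occurrence, then restores the required form. We fix a planar orthogonal drawing of $H$ with at most four bends per edge \cite{TT}.

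A \textit{piece} is a face bounded by a 4-cycle whose vertices are divided into \textit{joints} and \textit{pegs}. A \textit{wire} from $y$ to $y'$ consists of $N$ pieces $q_{i-1}l_iq_il'_i$, $1\leq i\leq N$, with joints $y=q_0,q_1,\dots,q_N=y'$ and pegs $l_i,l'_i$. Here $N\geq 3$ is a large constant. A wire with $y=y'$ is a \textit{loop}. A drawing of a wire \textit{points to} $y'$ if, for every $i$, the $i$th piece is a triangle which is flat at $q_i$. The \textit{clause piece} of a clause $C$ has $|C|$ joints and $4-|C|$ pegs, which are nonadjacent if there are two.

\begin{observation}\label{obs:wire}
Suppose that a straight-line drawing has empty sectors at two points $y$ and $y'$, the second wider than $\pi$. Let $\gamma$ be a polygonal arc from $y$ to $y'$ with at most $N$ segments which starts and ends along the bisectors of these sectors and otherwise avoids the drawing. Then a wire pointing to $y'$ can be added arbitrarily close to $\gamma$. Moreover, an arbitrarily small loop can be added in any empty sector wider than $\pi$.
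\end{observation}

\begin{proof}
Subdivide $\gamma$ into exactly $N$ segments $q_{i-1}q_i$. For $0<i<N$, let $l_il'_i$ be a short segment centered at $q_i$ on a line strictly separating $q_{i-1}$ from $q_{i+1}$. Let $l_Nl'_N$ be a short segment centered at $y'$ and perpendicular to the bisector. The thin triangles $q_{i-1}l_il'_i$ form the wire. For a loop, let $\gamma$ be a small triangle in the sector which leaves the apex at an angle slightly larger than $\pi/2$ from the bisector and returns along the bisector.
\end{proof}

A \textit{variable gadget} has three \textit{ports} on its outer boundary, one called \textit{single} and two called \textit{double}. It comes with two connected polygonal \textit{pictures} in which the ports have the same cyclic order. In the first picture, the outer angle at the single port exceeds $\pi$. In the second, the outer angles at both double ports exceed $\pi$.

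The \textit{layout} of $\Phi$ is obtained from the drawing of $H$ by replacing variables with variable gadgets, clauses with clause pieces and edges with wires. The wire of an edge $xC$ joins a joint of the piece of $C$ to a port of $x$. This is the single port if the literal of $x$ in $C$ occurs once in $\Phi$, and a double port otherwise. Each port and each joint of a clause piece is used once, in the cyclic order given by $H$. This is possible because the two double ports can be allotted in either way.

\begin{lemma}\label{lem:layout}
Fix a variable gadget and a sufficiently large constant $N$. If $\Phi$ is satisfiable, then its layout has a plane drawing in which every variable gadget is a scaled copy of one of its pictures and every piece is a triangle with corners at its pegs. Moreover, at each joint of a wire both empty sectors are narrower than $\pi$.
\end{lemma}

\begin{proof}
Take a satisfying assignment, and surround each vertex of $H$ by a small square. In the square of a variable, place the first picture if the literal occurring once is true, and the second picture otherwise. In the square of a clause, draw its piece as a triangle which is flat at the joint of one true literal. Inside each square, join the ports or joints to the points where the corresponding edges enter, by disjoint polygonal arcs which start along the bisectors of the outer angles. Only finitely many situations occur in a square, so every edge of $H$ becomes an arc with a bounded number of segments.

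The arc of a true literal has an outer angle larger than $\pi$ at its variable, and the arc of a false literal has one at its clause. By Observation~\ref{obs:wire}, each wire can be drawn pointing to that end. At every joint, either a piece is flat or a wire leaves along a bisector, which gives the last assertion.
\end{proof}

%===========================================================
\section{Recognition}
\label{sec:rec}

This section proves that {\sc Recognition} is $\NP$-complete for $\mathcal T_k$ and $\mathcal C_k$, where $k\in\{3,4,5\}$ is fixed throughout. Membership in $\NP$ requires small coordinates. They are supplied by the stretching theorem of Aerts and Felsner, which we state for the flat angles of an existing tiling.

\begin{theorem}[\cite{AF}]\label{thm:af}
Let $K$ be the graph of a tiling. Place its three outer corners at $(0,0)$, $(1,0)$ and $(0,1)$. Require each vertex with an angle $\pi$ in some face, possibly the outer one, to be the midpoint of its two neighbors along that angle. Require each remaining vertex to be the barycenter of its neighbors. This linear system has a unique solution, and the solution is a tiling with the same plane graph $K$ and the same flat angles.
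\end{theorem}

\begin{theorem}\label{thm:np}
Recognizing $\mathcal T_k$, $\mathcal C_k$, proper touching triangle graphs and graphs with an SLTR are all problems in $\NP$.
\end{theorem}

\begin{proof}
By Cramer's rule, the solution in Theorem~\ref{thm:af} has rational coordinates of polynomial size. It is a certificate for the last two problems, as flat vertices of degree $2$ in an SLTR can be suppressed and then reinserted at equal distances.

Given a representation with $n$ polygons, enclose it in a large triangle and triangulate the uncovered part. Then triangulate each polygon by diagonals between its corners. We obtain a tiling with $O(n)$ tiles and apply Theorem~\ref{thm:af} to it. Each side of a polygon is a side of a tile, so it remains straight. We thus get a representation of the same graph with small coordinates and no new corners.

If the polygons are convex, we tile each polygon $P$ differently. We cut off a small triangle at each of its corners and triangulate the rest by diagonals. The ends of the cuts are chosen so that they are not corners of tiles outside $P$. At each end of a cut the tile outside $P$ is then flat, so the sides of $P$ again remain straight. Each angle of $P$ at a corner is an angle of a single tile, so $P$ remains convex.
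\end{proof}

For hardness we need two lemmas. The first builds on a remark of Duncan et al.~\cite{DGHKK}, that each endpoint of a contact segment is a corner of one of the two polygons. It takes the place of the count of endpoints in \cite{CGMR,Hli}.

Fix a representation of a graph $G$ and a subgraph $G^\circ$ of $G$. An \textit{end} of an edge $e$ of $G^\circ$ is a pair $(e,p)$, where $p$ is an endpoint of $\sigma_e$. Let $D_p$ be the graph formed by the edges of $G^\circ$ with an end at $p$. We call $p$ a \textit{center} if $D_p$ contains a cycle.

\begin{lemma}\label{lem:charge}
If $D_p$ is nonempty, then at most one polygon is flat at $p$. If $p$ is a center, then $D_p$ is a cycle and only the polygons of this cycle contain $p$. The ends which are not at centers can be charged to distinct corners, each end $(uv,p)$ being charged to a corner of $P_u$ or $P_v$ at $p$.
\end{lemma}

\begin{proof}
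Each polygon containing $p$ occupies one sector at $p$. Two flat sectors would fill a neighborhood of $p$, and then no maximal contact segment could end at $p$. The segment of an edge of $D_p$ starts along a ray shared by two sectors, so $D_p$ has maximum degree at most $2$. The sectors of a cycle in $D_p$ fill a neighborhood of $p$, which proves the second assertion.

If $p$ is not a center, then $D_p$ is a disjoint union of paths. Root each path at its flat polygon, or anywhere if it has none. Charge the end of each edge to the corner at $p$ of its endvertex farther from the root.
\end{proof}

We always fix one such charging. The second lemma says that long paths can be added to a representation freely. To \textit{tie} two vertices is to join them by a new path with $M$ inner vertices.

\begin{lemma}\label{lem:tie}
There is a constant $\kappa$ with the following property. Consider a representation by $n$ polygons with at most five corners each. Let $\Omega$ be a component of the uncovered part of the plane, and let $X$ be a set of vertices whose polygons have a boundary segment on $\partial\Omega$. If $M\geq\kappa n$, then a new vertex tied to every vertex of $X$ can be represented, together with its ties, by triangles in the closure of $\Omega$.
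\end{lemma}

\begin{proof}
Triangulate $\Omega$ with $O(n)$ triangles, after restricting it to a large triangle if it is unbounded. Fix a rooted spanning tree of the dual graph, and put a small triangle $P$ inside the root. For each $x\in X$, lead an arc along the tree from an inner point of an edge on $\partial P_x$ to an inner point of a side of $P$. Arcs using the same branch run side by side, so the arcs are disjoint and need at most one segment per triangle.

Thicken an arc with $s$ segments to a narrow strip of $s$ convex quadrilaterals whose two end sides lie on $P_x$ and $P$. Diagonals divide the strip into a path of $2s=O(n)$ triangles. Each has two contact sides and one free side. Splitting such a triangle from its free side to the opposite corner lengthens the path by one, and we repeat this until it has $M$ triangles.
\end{proof}

\subsection{The corner-eating graphs}

The \textit{corner-eating graph} $\E_k$ is a plane triangulation with outer triangle $vu_1u_2$ and \textit{root} $v$. The graph $\E_3$ is this triangle. We obtain $\E_4$ by inserting a vertex $u_3$ of degree $3$ into its inner face, and $\E_5$ by inserting a vertex of degree $3$ into each of the three inner faces of $\E_4$. These graphs have $3$, $4$ and $7$ vertices and $3$, $6$ and $15$ edges, so
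\begin{equation}\label{eq:tight}
2\,|E(\E_k)|=k\,\bigl(|V(\E_k)|-1\bigr).
\end{equation}
The next two lemmas show that $\E_k$ needs a corner of its root and that one corner is enough.

\begin{lemma}\label{lem:eat}
Suppose that all polygons have at most $k$ corners. Let $\E$ be a copy of $\E_k$ in $G^\circ$ which is attached to the rest of $G^\circ$ only at its root $v$ and has no end at a center. Let $A$ be an arc of $\partial P_v$ containing the segments of all edges of $\E$ at $v$. Then some corner of $P_v$ is charged with an end of $\E$ or is an inner point of $A$.
\end{lemma}

\begin{proof}
Suppose not. Then $A$ lies on a line $\ell$, and all ends of $\E$ are charged to the polygons of $\E-v$. By \eqref{eq:tight}, every corner of these polygons is charged. The convex hull of their union has an extreme point $p\notin\ell$. Each polygon of $\E-v$ containing $p$ has a corner there, and there is at least one such polygon $P_u$.

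Since this corner is charged, $u$ lies in $D_p$ and $p$ is not a center. Every edge of $G^\circ$ leaving $\E-v$ has its segment on $\ell$, so the component of $u$ in $D_p$ is a path in $\E-v$. This path has more vertices than edges, and each of its vertices has a corner at $p$. One of these corners is not charged, a contradiction.
\end{proof}

\begin{lemma}\label{lem:real}
Let $p$ be a corner of a convex polygon $P_v$. Then $P_v$ extends to a representation of $\E_k$ by adding convex $k$-gons in an arbitrarily small neighborhood of $p$. For each face of $\E_k$, the three polygons of that face have boundary segments on a common uncovered region. These regions are distinct, and that of the outer face is unbounded.
\end{lemma}

\begin{proof}
Up to an affine map, we may replace $P_v$ by the quadrant $\{x\geq 0,\ y\leq 0\}$ and ignore the size. Take
\[
P_{u_1}=\operatorname{conv}\{(1,0),(2,0),(-1,2)\},\qquad P_{u_2}=\operatorname{conv}\{(0,1),(-1,2),(0,-1)\}.
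\]
This represents $\E_3$, with the hole $T=\operatorname{conv}\{(0,0),(1,0),(0,1)\}$ (see Figure~\ref{fig:eat}).

Suppose that exactly three polygons meet at a point and fill a neighborhood of it. Truncating one of them there keeps all contacts and opens a triangular hole with a side on each of the three. For $\E_4$, put $P_{u_3}=T$ and truncate $P_{u_1}$ at $(1,0)$, $P_{u_2}$ at $(0,1)$ and $P_{u_3}$ at $(0,0)$.

For $\E_5$, let $T_i$ be the triangle just cut off from $P_{u_i}$, and add $T_1,T_2,T_3$ as new polygons. Exactly three polygons meet at each corner of $T_i$, and they fill a neighborhood of it. The polygon $P_{u_i}$ has corners at two of these three points. Truncate $P_{u_i}$ at one of them, and truncate $T_i$ at the other two points. All six added polygons are now convex pentagons, and the nine holes correspond to the inner faces of $\E_5$.
\end{proof}

\begin{figure}[ht]
\centering
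\begin{tikzpicture}[scale=1.1,font=\footnotesize]
\foreach \s in {0,5}{
 \fill[gray!35] (\s,0) rectangle (\s+2.5,-1.3);
 \draw (\s,-1.3)--(\s,0)--(\s+2.5,0);
 \node at (\s+1.3,-.7) {$P_v$};
 \node at (\s+1.2,1) {$P_{u_1}$};
 \node at (\s-.85,.4) {$P_{u_2}$};}
\draw[fill=gray!15] (1,0)--(2,0)--(-1,2)--cycle;
\draw[fill=gray!15] (0,1)--(-1,2)--(0,-1)--cycle;
\begin{scope}[shift={(5,0)}]
\draw[fill=gray!15] (.8,.2)--(1.3,0)--(2,0)--(-1,2)--cycle;
\draw[fill=gray!15] (0,.7)--(-.2,1.2)--(-1,2)--(0,-1)--cycle;
\draw[fill=gray!15] (0,.25)--(.25,0)--(1,0)--(0,1)--cycle;
\node at (.36,.32) {$P_{u_3}$};
\end{scope}
\end{tikzpicture}
\caption{The graphs $\E_3$ and $\E_4$ represented at a corner of $P_v$.}
\label{fig:eat}
\end{figure}

\subsection{The reduction}

The variable gadget consists of four triangles $a,b,c,d$. The single port is on $c$, and the double ports are on $b$ and $d$ (see Figure~\ref{fig:var}). In both pictures, $a$ has corners $(\pm4,0)$ and $(0,-2)$, and $d$ with its port is the mirror image of $b$ in the vertical axis. The remaining coordinates are as follows.
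\begin{center}
\begin{tabular}{l|ll|ll}
picture & corners of $b$ & port & corners of $c$ & port\\ \hline
first & $(-1,0),(-3,2),(-1,4)$ & $(-2,3)$ & $(\pm3,4),(0,6)$ & $(0,6)$\\
second & $(0,0),(-4,2),(-4,4)$ & $(-4,4)$ & $(0,0),(\pm2,4)$ & $(0,4)$
\end{tabular}
\end{center}
A corner of one of these triangles is a \textit{peg} if it is not a port and lies on no other triangle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.42,font=\footnotesize]
\foreach \s in {0,13}{
 \draw[fill=gray!15] (\s-4,0)--(\s+4,0)--(\s,-2)--cycle; \node at (\s,-.8) {$a$};}
\foreach \e/\n in {-1/b,1/d}{
 \draw[fill=gray!15] (\e,0)--(3*\e,2)--(\e,4)--cycle;
 \node at (1.7*\e,2) {$\n$}; \fill (2*\e,3) circle (.2);
 \draw[fill=gray!15] (13,0)--(13+4*\e,2)--(13+4*\e,4)--cycle;
 \node at (13+3.2*\e,2.4) {$\n$}; \fill (13+4*\e,4) circle (.2);}
\draw[fill=gray!15] (-3,4)--(3,4)--(0,6)--cycle; \node at (0,4.8) {$c$}; \fill (0,6) circle (.2);
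\draw[fill=gray!15] (13,0)--(11,4)--(15,4)--cycle; \node at (13,2.7) {$c$}; \fill (13,4) circle (.2);
\end{tikzpicture}
\caption{The two pictures of the variable gadget. The dots are the ports.}
\label{fig:var}
\end{figure}

The \textit{backbone} $S$ is the following plane graph, read off from the layout of $\Phi$. Each variable gives a 4-cycle $abcd$ bounding a \textit{variable face}, and each clause gives one vertex. Each wire gives a path with $N$ inner vertices, one per piece, from a clause vertex to the appropriate vertex $b$, $c$ or $d$.

Every peg lies in a definite angle of $S$ outside the variable faces, and this angle is the same in both pictures. Namely, $a$ has three pegs in its outer angle, $b$ and $d$ each have one peg between $a$ and their wire, and $c$ has one peg on each side of its wire. The \textit{budget} $\beta(v)$ of a vertex of $S$ is $3$ minus its number of pegs. Thus
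\[
\beta(a)=0,\qquad \beta(b)=\beta(d)=2,\qquad \beta(c)=1,
\]
an inner vertex of a wire has budget $1$, and the vertex of a clause $C$ has budget $|C|-1$.

We construct $G=G_k(\Phi)$ in three steps.
\begin{enumerate}
\item Subdivide each edge of $S$ by a new vertex, called a \textit{link}, and give it budget $3$. Call the resulting graph $S'$. For each link, choose one of its two sides which is not in a variable face.
\item For each peg of a vertex $v$ of $S$, attach a copy of $\E_k$ with root $v$ in the angle of that peg. For one peg of each vertex, attach $k-3$ further copies next to it. At each link, attach $k-3$ copies on its chosen side. Every vertex $v$ of $S'$ is now the root of $k-\beta(v)$ copies, none inside another. The resulting plane graph is $G^\circ$.
\item Put $M=\kappa|V(G^\circ)|$. In each inner face of each copy of $\E_k$, add a vertex and tie it to the three vertices of that face. In each face $f$ of $S$ other than a variable face, add a vertex and tie it to the vertices of $S$ on $f$ and to the three outer vertices of each copy lying in $f$. These new vertices are the \textit{hubs}. No pair is tied twice.
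\end{enumerate}
The graph $G$ is planar and can be built in polynomial time. In the next three claims, we consider a representation of $G$ by simple polygons with at most $k$ corners. Ends and centers refer to the subgraph $G^\circ$.

\begin{Claim}\label{cl:center}
If $p$ is a center, then $D_p$ is the subdivided 4-cycle of a variable.
\end{Claim}

\begin{cproof}
We show that any other cycle $Z$ of $G^\circ$ has three vertices forming one side of a subdivision of $K_{2,3}$ in $G$. If their polygons had a common point, Observation~\ref{obs:draw} would give a planar subdivision of $K_{3,3}$.

The cycle $Z$ lies either in $S'$ or in a copy of $\E_k$. In the first case it runs along a whole wire. The two faces beside this wire are separated by $Z$, so they have different hubs, and both hubs are tied to all $N\geq3$ inner vertices of the wire in $S$. In the second case, three vertices of $Z$ form a triangle, because $\E_k$ is chordal. By construction, each of the two sides of a triangle of $\E_k$ contains a common neighbor of its three vertices or a hub tied to all three.
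\end{cproof}

Call a corner \textit{active} if it lies at a center or is charged with an end of an edge of $S'$.

\begin{Claim}\label{cl:budget}
For each vertex $v$ of $S'$, the polygon $P_v$ has at most $\beta(v)$ active corners.
\end{Claim}

\begin{cproof}
Let $\E$ be a copy of $\E_k$ with root $v$. We first check that the neighbors of $v$ in $G^\circ-V(\E)$ lie in one component of $G-V(\E)$. If $v$ is a link, its two neighbors in $S'$ and all copies at $v$ are tied to the same hub. Suppose now that $v$ is in $S$. Any two neighbors of $v$ in $S$ which are consecutive around $v$ are tied to the hub of the face between them, except for at most one angle lying in a variable face. So these neighbors, the links at $v$ and the hubs of the faces of $S$ at $v$ lie in one component. The other copies at $v$ are tied to these hubs.

The graph $\E-v$ is connected too. Hence the edges of $\E$ at $v$ are consecutive among the edges of $G^\circ$ at $v$ in every plane drawing of $G$, for otherwise two cycles would cross at $v$ and meet nowhere else. By Observation~\ref{obs:draw}, their segments are consecutive on $\partial P_v$. Let $A_\E$ be the arc of $\partial P_v$ which runs through them, from the beginning of the first to the end of the last. An inner point of $A_\E$ lies on no segment of an edge of $S'$ at $v$, and on no arc $A_{\E'}$ of another copy $\E'$ at $v$.

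By Claim~\ref{cl:center} and Lemma~\ref{lem:eat}, some corner of $P_v$ is charged with an end of $\E$ or is an inner point of $A_\E$. This corner is not active. In the first case, it is charged only once, and no charge is made at a center. In the second case, note that every active corner of $P_v$ lies on the segment of an edge of $S'$ at $v$, by Lemma~\ref{lem:charge} and Claim~\ref{cl:center}. The chosen corner lies on $A_\E$ in both cases and no corner is charged twice, so different copies give different corners. Thus at least $k-\beta(v)$ corners of $P_v$ are not active.
\end{cproof}

Let $uv$ be an edge of $S$ with link $z$. We say that $u$ \textit{pays} for $uv$ if an end of $uz$ is charged to $P_u$. By Claim~\ref{cl:budget}, $u$ pays for at most $\beta(u)$ edges. Unless $uv$ lies on a variable cycle which has a center, all four ends of $uz$ and $zv$ are charged. At most three of them are charged to $P_z$, so $u$ or $v$ pays for $uv$.

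\begin{Claim}\label{cl:var}
If the vertex $c$ of a variable pays for the first edge of its wire, then neither $b$ nor $d$ pays for the first edge of its wire.
\end{Claim}

\begin{cproof}
Suppose that the cycle of this variable has a center $p$. Since $\beta(a)=0$, the polygon $P_a$ is flat at $p$. By Lemma~\ref{lem:charge}, $P_c$ has a corner at $p$. This is its only active corner and it is not charged, so $c$ pays for nothing, contrary to the assumption.

Hence there is no such center, and all four edges of $abcd$ are paid for. Neither $a$ nor $c$ can pay for any of them, so $b$ and $d$ pay for two each. This exhausts their budgets.
\end{cproof}

These claims give one direction of the main lemma of this section.

\begin{lemma}\label{lem:key}
If $\Phi$ is satisfiable, then $G_k(\Phi)\in\mathcal C_k$. If $G_k(\Phi)\in\mathcal T_k$, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Suppose that $G_k(\Phi)\in\mathcal T_k$. The vertex of a clause $C$ has degree $|C|$ in $S$ and budget $|C|-1$, so one of its edges is paid for by the adjacent wire vertex. That vertex has budget $1$, so the next edge of the wire is paid for by the next vertex, and so on. Finally a vertex $b$, $c$ or $d$ pays for the edge at the other extremity of the wire. Make the corresponding literal true. By Claim~\ref{cl:var}, no two opposite literals are chosen in this way, so $\Phi$ is satisfiable.

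Now suppose that $\Phi$ is satisfiable, and draw the layout by Lemma~\ref{lem:layout}. Each vertex of $S$ is a triangle, and no two of these triangles share a segment. Each face of $S$ other than a variable face corresponds to an uncovered region. The boundary of this region contains the pegs lying in that face and a segment of the triangle of each vertex on it.

Let $uv$ be an edge of $S$ with link $z$. The triangles of $u$ and $v$ meet at a point $p$, and on the chosen side of $z$ they bound an empty sector narrower than $\pi$. This follows from Lemma~\ref{lem:layout} for the edges of the wires, and from the two pictures for the edges of the variable cycles. Take $k-1$ points on a small circular arc around $p$ in this sector, the first on $P_u$ and the last on $P_v$. Let $P_z$ be the convex hull of $p$ and these points. It shares segments with $P_u$ and $P_v$ only, and $k-3$ of its corners lie on no other polygon.

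For each vertex of $S$, truncate $k-3$ times at the peg which received the further copies. All polygons are now convex $k$-gons, and for each copy of $\E_k$ its root has a separate untouched corner in the right region. Add the copies at these corners by Lemma~\ref{lem:real}. Finally, add the hubs and ties by Lemma~\ref{lem:tie}, applied to each region separately. The result is a convex representation of $G_k(\Phi)$.
\end{proof}

Theorem~\ref{thm:np} and Lemma~\ref{lem:key} together answer the question of Duncan et al.

\begin{theorem}\label{thm:main}
For each $k\in\{3,4,5\}$, {\sc Recognition} is $\NP$-complete for touching $k$-gon graphs and for convex touching $k$-gon graphs.
\end{theorem}

%===========================================================
\section{Complexity results for triangle tilings}
\label{sec:til}

We now treat SLTRs and proper touching triangle graphs. A tiling has no uncovered regions, but they can be simulated. The next lemma fills a face with triangles without restricting its shape. Its proof is the overlay argument of Aronov, Seidel and Souvaine \cite{ASS}, applied to all triangulations at once.

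\begin{lemma}\label{lem:fill}
Let $f$ be a bounded face of a connected plane graph $F$ of minimum degree at least $2$. In polynomial time, one can triangulate $f$ with new vertices so that every plane straight-line drawing of $F$ extends to them. The graph remains simple, and no new edge joins two old vertices.
\end{lemma}

\begin{proof}
Let $w_1\cdots w_m$ be the boundary walk of $f$. Add a cycle $z_1\cdots z_m$ inside $f$ and the edges $z_iw_i$ and $z_iw_{i+1}$, with indices modulo $m$. Let $Q$ be the convex polygon with corners $(i,i^2)$, $1\leq i\leq m$. Draw all its diagonals, turn the crossings into vertices and triangulate each cell. Insert the resulting graph $U$ into the new cycle, identifying $(i,i^2)$ with $z_i$.

Given a drawing of $F$, place $z_i$ on the bisector of the $i$th angle of $f$ so that each $z_iz_{i+1}$ is parallel to $w_iw_{i+1}$ at a small distance $\varepsilon$. This gives a ring of trapezoids, each split by a diagonal, around a simple polygon $Q'=z_1\cdots z_m$. Perturb the $z_i$ so that no three are collinear, and triangulate $Q'$ by diagonals. The corresponding diagonals triangulate $Q$, and we get a homeomorphism $Q\to Q'$ which is affine on each of these triangles. Every inner face of $U$ lies in one of them, so the image of $U$ is a straight-line drawing inside $Q'$.
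\end{proof}

We may therefore work with a plane graph in which some faces of length $4$ are \textit{marked}. A plane straight-line drawing is \textit{good} if all marked faces are triangles. Each marked face is then flat at exactly one of its vertices, and at most one face is flat at any vertex of degree at least $3$.

\subsection{The corner-eating graph}

Let $w$ be a peg of a piece, and let $a$ and $b$ be its neighbors on that piece. To \textit{cap} $w$ is to add a vertex $c$ adjacent to $a$ and $b$ outside the piece, so that $awbc$ bounds a face, and then to complete this face to a cube. That is, we add a 4-cycle $a'w'b'c'$ inside it and the edges $aa'$, $ww'$, $bb'$, $cc'$. The five faces inside $awbc$ are marked.

\begin{lemma}\label{lem:cap}
In a good drawing, a marked piece has a corner at each capped peg. Conversely, suppose that a piece is drawn as a triangle with a corner at $w$, and that $w$ has degree $2$. Then a cap at $w$ can be drawn arbitrarily close to the path $awb$ so that its five faces are triangles.
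\end{lemma}

\begin{proof}
The five faces of the cap are flat at five different vertices, so one of them is flat at some $x\in\{a,w,b,c\}$. Since the edge $xx'$ lies inside the quadrilateral $awbc$, the angle of this quadrilateral at $x$ exceeds $\pi$. Its angle at $w$ is $2\pi$ minus that of the piece, and so is at least $\pi$. A quadrilateral has at most one angle of $\pi$ or more. Hence $x=w$, and the angle of the piece at $w$ is smaller than $\pi$.

For the converse, choose $c$ close to $w$ so that $w$ is interior to the triangle $abc$. The ray from $a$ through $w$ meets $bc$ at a point $e$. Choose $w'$ strictly between $w$ and $e$. Choose $a'$ and $c'$ so that $w',a',c',c$ are distinct and lie in this order on the segment $w'c$. The segment $bc'$ crosses $w'e$ at an inner point, which we take as $b'$. The five faces are then the triangles $aw'a'$, $wbb'$, $bcc'$, $caa'$ and $w'b'c'$, which are flat at $w$, $w'$, $b'$, $c'$ and $a'$ respectively (see Figure~\ref{fig:sltr}).
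\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6,font=\footnotesize]
\draw[fill=gray!25] (-3,0)--(0,0)--(0,-3)--cycle;
\draw (-3,0)--(5,5)--(0,-3)--(2.36,2) (0,0)--(1.416,0) (.6,0)--(5,5) (-3,0)--(1.48,1);
\foreach \x/\y/\n/\w in {-3/0/a/left,0/0/w/below left,0/-3/b/below,5/5/c/above,.6/0/w'/below,1.416/0/b'/below right,1.48/1/a'/above left,2.36/2/c'/above left}
 {\fill (\x,\y) circle (.08); \node[\w] at (\x,\y) {$\n$};}
\end{tikzpicture}
\hspace{1cm}
\begin{tikzpicture}[scale=.45,font=\footnotesize]
\draw[fill=gray!25] (0,0)--(4,2)--(3,0)--cycle;
\draw[fill=gray!25] (4,2)--(8,2)--(12,0)--cycle;
\draw[thick] (0,0)--(4,2)--(8,2)--(12,0)--(6,11)--(4,5)--cycle;
\draw[dashed,->] (2,1)--(1.85,1.5)--(4.8,4.6)--(4.15,4.93);
\draw[dashed,->] (6,11)--(6.3,8)--(8.3,3.2)--(8.04,2.2);
\draw[dashed] (-.5,-.25) circle (.56) (12.5,-.25) circle (.56) (4,2.45) circle (.45);
\foreach \x/\y in {0/0,2/1,4/2,8/2,12/0,6/11,4/5,3/0,8/1} \fill (\x,\y) circle (.12);
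\node at (-.3,.8) {$s_1$}; \node at (2.4,.55) {$u_1$}; \node at (4.4,1.3) {$s_0$};
\node at (8.9,2.3) {$u_2$}; \node at (12.3,.8) {$s_2$}; \node at (6,11.6) {$v_2$};
\node at (3.3,5.2) {$v_1$}; \node at (3,-.6) {$t_1$}; \node at (8,.4) {$t_2$};
\end{tikzpicture}
\caption{Left: a cap at $w$, with the adjacent part of the piece shaded. Right: the first picture of the variable gadget, with its inner wires and loops dashed.}
\label{fig:sltr}
\end{figure}

\subsection{The reduction}

The variable gadget is now a 7-cycle $Z=s_1u_1s_0u_2s_2v_2v_1$ together with two faces $Q_i=s_iu_is_0t_i$, $i=1,2$, outside $Z$. The single port is $t_1$, and the double ports are $t_2$ and $v_1$. The first picture is
\begin{gather*}
s_1=(0,0),\quad u_1=(2,1),\quad s_0=(4,2),\quad u_2=(8,2),\quad s_2=(12,0),\\
v_2=(6,11),\quad v_1=(4,5),\quad t_1=(3,0),\quad t_2=(8,1).
\end{gather*}
Here $Q_1$ and $Q_2$ are triangles, flat at $u_1$ and $t_2$ respectively. The angles inside $Z$ exceed $\pi$ at $s_0$, $u_2$ and $v_1$. The outer angles of the gadget exceed $\pi$ at $s_1$, $s_2$, $t_1$ and $v_2$. The second picture is the mirror image of the first with the indices $1$ and $2$ exchanged. It has the same embedding, and its outer angles at $t_2$ and $v_1$ exceed $\pi$, as required.

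Take the layout of $\Phi$ with this gadget. Inside each cycle $Z$, add wires $W_1$ from $u_1$ to $v_1$ and $W_2$ from $u_2$ to $v_2$, and a loop at $s_0$. Add loops at $s_1$ and $s_2$ in the outer angles of the gadget. No loop encloses another part of the graph. Mark all pieces and all faces $Q_i$, and cap all pegs. We obtain a connected plane graph $F(\Phi)$ of minimum degree $3$.

In the next two claims we consider a good drawing of $F(\Phi)$. A wire \textit{takes} one of its extremities if its piece at that extremity is flat there.

\begin{Claim}\label{cl:take}
Every wire takes at least one of its extremities. In particular, a loop takes the vertex at which it is attached.
\end{Claim}

\begin{cproof}
By Lemma~\ref{lem:cap}, the $N$ pieces are flat at $N$ different joints, and only $N-1$ joints are not extremities.
\end{cproof}

\begin{Claim}\label{cl:var2}
If $t_1$ is taken by the wire coming from a clause, then neither $t_2$ nor $v_1$ is taken by the wire coming from a clause.
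\end{Claim}

\begin{cproof}
The loops take $s_0$, $s_1$ and $s_2$, so each $Q_i$ is flat at $u_i$ or $t_i$. Since $t_1$ is taken, $Q_1$ is flat at $u_1$. By Claim~\ref{cl:take}, $W_1$ takes $v_1$.

The angle inside $Z$ is at least $\pi$ at $v_1$ and $s_0$, where it contains a flat angle. It is also at least $\pi$ at each $u_i$, where the angle outside $Z$ is an angle of the triangle $Q_i$. A polygon has at least three angles smaller than $\pi$, so $Z$ has such angles at $s_1$, $s_2$ and $v_2$. Therefore $W_2$ cannot take $v_2$. It takes $u_2$, and so $Q_2$ is flat at $t_2$. Thus the flat angles at $v_1$ and $t_2$ belong to $W_1$ and $Q_2$.
\end{cproof}

\begin{lemma}\label{lem:good}
The graph $F(\Phi)$ has a good drawing if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
In a good drawing, each clause piece is flat at one of its joints by Lemma~\ref{lem:cap}. By Claim~\ref{cl:take}, the wire at that joint takes its port. Make the corresponding literal true. By Claim~\ref{cl:var2} these choices are consistent, so $\Phi$ is satisfiable.

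Conversely, draw the layout by Lemma~\ref{lem:layout}. In a gadget drawn by the first picture, use Observation~\ref{obs:wire} to add $W_1$ pointing to $v_1$, $W_2$ pointing to $u_2$, and the three loops. All the angles needed for this exceed $\pi$, and the arcs have a bounded number of segments. The second picture is symmetric. Finally, add the caps one at a time by Lemma~\ref{lem:cap}.
\end{proof}

To make the choice of outer face irrelevant, we use two copies of $F(\Phi)$. Place them side by side in a 3-cycle $o_1o_2o_3$. For $i=1,2$, join $o_i$ to a fixed angle on the outer face of the $i$th copy by a path with $\kappa'|V(F(\Phi))|$ inner vertices. The argument of Lemma~\ref{lem:tie} shows that, for a suitable constant $\kappa'$, these paths can be drawn whenever the copies are drawn in two small disjoint discs. Now apply Lemma~\ref{lem:fill} to every bounded face which is not marked, and call the result $G(\Phi)$. It is constructed in polynomial time. Its marked faces are bounded by 4-cycles and all its other faces by 3-cycles.

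\begin{Claim}\label{cl:3con}
The graph $G(\Phi)$ is 3-connected.
\end{Claim}

\begin{cproof}
It is 2-connected because its faces are bounded by cycles. The vertices of a separating pair would either be opposite on two faces of length $4$, or be adjacent and opposite on one such face. Since Lemma~\ref{lem:fill} adds no edge between old vertices, it suffices to exclude this for the marked faces and the edges of $F(\Phi)$.

A pair of opposite vertices on a face of a cap includes an inner vertex of that cap, and is not a separating pair of the cube. A peg lies only on its piece and on two faces of its cap, which do not contain the opposite vertex of the piece. The remaining pairs are opposite joints of a piece and the pairs $\{s_0,s_i\}$ and $\{u_i,t_i\}$. As $N\geq3$, each of them is nonadjacent and lies on only one marked face.
\end{cproof}

\begin{theorem}\label{thm:sltr}
Deciding whether a planar graph has an SLTR is $\NP$-complete. This holds for 3-connected graphs whose faces have length at most $4$, whether or not the outer face is prescribed.
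\end{theorem}

\begin{proof}
Membership is given by Theorem~\ref{thm:np}. If $\Phi$ is satisfiable, then Lemmas~\ref{lem:good} and~\ref{lem:fill} give an SLTR of $G(\Phi)$ with outer face $o_1o_2o_3$.

Conversely, take any SLTR of $G(\Phi)$. By Claim~\ref{cl:3con} and Whitney's theorem, it has the faces described above. Its unbounded face lies in the original outer face of at least one copy of $F(\Phi)$. Up to reflection, the drawing of this copy is good, so $\Phi$ is satisfiable by Lemma~\ref{lem:good}.
\end{proof}

\begin{theorem}\label{thm:proper}
{\sc Recognition} is $\NP$-complete for proper touching triangle graphs, even among 3-connected planar graphs of maximum degree $4$.
\end{theorem}

\begin{proof}
Membership is again given by Theorem~\ref{thm:np}. Obtain $G^+$ from $G(\Phi)$ by adding a vertex adjacent to $o_1,o_2,o_3$ in the outer face, and let $D$ be the dual of $G^+$. Since $G^+$ is 3-connected, $D$ is a simple 3-connected planar graph, and its maximum degree is $4$.

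If $\Phi$ is satisfiable, take an SLTR of $G(\Phi)$ with outer face $o_1o_2o_3$. Put $o'_i=2o_i-o_{i-1}$, with indices modulo $3$. The three triangles $o_io'_io'_{i+1}$ complete the drawing to a tiling of $o'_1o'_2o'_3$. They are pairwise in side contact, and the $i$th one contains the edge $o_io_{i+1}$. The adjacency graph of this tiling is $D$.

Conversely, take a tiling of a triangle $\Delta$ with adjacency graph $D$, and let $K$ be the graph of the tiling. Adjacent tiles share exactly one edge of $K$. Contracting $\partial\Delta$ to a single vertex $x$ therefore turns $K$ into a plane dual of $D$, which is $G^+$ by Whitney's theorem. Thus the vertices of $K$ in the interior of $\Delta$ give a straight-line drawing of $G^+-x$ in which every face of $G^+$ not incident with $x$ is a triangle. The vertex $x$ lies in the original outer face of at least one copy of $F(\Phi)$, and not on its boundary. Up to reflection, the drawing of this copy is good, so $\Phi$ is satisfiable by Lemma~\ref{lem:good}.
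\end{proof}

%===========================================================
\section{Concluding remarks}

Together with \cite{DGHKK}, Theorem~\ref{thm:main} determines the complexity of recognizing touching $k$-gon graphs, convex or not, for every $k$. The problem is $\NP$-complete for $3\leq k\leq5$ and solvable in linear time for $k\geq6$. Theorems~\ref{thm:sltr} and~\ref{thm:proper} settle the two corresponding problems for tilings. The hubs in Section~\ref{sec:rec} have large degree, and it would be interesting to find the smallest maximum degree, if any, for which each of the three problems there is hard. Our reductions also leave open the recognition of touching pentagon graphs among triangulations.

%===========================================================
\end{document}
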